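\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cdbc}[1]{D^b_c(#1)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmd}{cmd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Derived invariance of depth]{Derived invariance of depth and Bass numbers for noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

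\begin{abstract}
We prove that any exact equivalence between the bounded derived categories of two noetherian schemes induces a correspondence between their closed points that preserves all the Bass numbers of the local rings, and in particular their depth and type. For linear equivalences between schemes of finite type over a noetherian ring, we deduce that the Cohen--Macaulay defect is a derived invariant. Neither properness nor the existence of a Fourier--Mukai kernel is required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section*{Introduction}

A basic problem about the derived category of a singular scheme is to decide how much it remembers of the singularities. An equivalence $\cdbc{X}\simeq\cdbc{Y}$ may send a skyscraper sheaf to a complex supported on the whole of $Y$, as Mukai's transform does \cite{Muk}, so it gives no direct way of comparing the local rings of the two schemes.

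Several classes of singularities are nevertheless known to be preserved. Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n and Sancho de Salas treated the Cohen--Macaulay and Gorenstein conditions for projective Fourier--Mukai partners \cite{HLS}, and Guisado Villalgordo and Lank have recently studied such conditions in the relative setting \cite{GL1,GL2}. Lank has shown that Krull dimension is a Fourier--Mukai invariant \cite{La1} and that being a local complete intersection is a derived invariant of proper schemes over a field \cite{La2}.

These results lead to two questions. Does the derived category measure \emph{how far} a scheme is from being Cohen--Macaulay or Gorenstein? And what remains true when the schemes are not proper and the equivalence is not given by a kernel? In this paper we answer the first question affirmatively, without either assumption.

The invariant that we use is the Bass series of a noetherian local ring $R$ with residue field $k$,
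\[ I_R(t)=\sum_{i}\dim_k\operatorname{Ext}^i_R(k,R)\,t^i .\]
Its order is the depth of $R$ and its first nonzero coefficient is the type of $R$. Our main result holds for all noetherian schemes, with no base ring.

\medskip
\noindent{\bf Theorem} (Theorem \ref{t:bass}). {\em Let $X$ and $Y$ be noetherian schemes and $\Phi\colon\cdbc{X}\to\cdbc{Y}$ an exact equivalence. If $x\in X$ is a closed point and $y$ is a closed point of the support of $\Phi(k(x))$, then
\[ I_{\OO_{X,x}}(t)=I_{\OO_{Y,y}}(t).\]
In particular, $\OO_{X,x}$ and $\OO_{Y,y}$ have the same depth and the same type.}
\medskip

For smooth projective varieties, Kawamata \cite{Kaw} compares the two canonical bundles on the support of the kernel of an equivalence, using that equivalences commute with Serre functors. The theorem is a local counterpart of that comparison, since the Bass series is the Poincar\'e series of a normalized dualizing complex. In our generality, however, there is no kernel to localize and no global duality. We work instead with the Koszul complex $K$ of a system of parameters at $x$. These complexes were brought into the study of integral functors in \cite{San}, and the fact that they detect supports is recorded in \cite{LS}. Matlis duality attaches to $K$ a second complex $K^\sharp$. We compute the Betti numbers of $\Phi(K^\sharp)$ at $y$ from the Bass numbers at $y$, by a formula of Foxby \cite{Fox}, and we bound them from above by means of the Bass numbers at $x$. This gives an inequality of Laurent series. The same argument for $\Phi^{-1}$ gives a second inequality, and the two are compatible only if the Bass series agree.

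The Cohen--Macaulay defect of a scheme is
\[ \cmd X=\sup_{x\in X}\,(\dim\OO_{X,x}-\depth\OO_{X,x}).\]
To control it one also has to compare local dimensions. Over a base ring, we do this by following depths along specializations.

\medskip
\noindent{\bf Theorem} (Theorem \ref{t:defect}). {\em Let $X$ and $Y$ be schemes of finite type over a noetherian ring $\Lambda$. If there is a $\Lambda$-linear exact equivalence $\cdbc{X}\simeq\cdbc{Y}$, then $\cmd X=\cmd Y$ and $\dim X=\dim Y$. In particular, $X$ is Cohen--Macaulay if and only if $Y$ is.}
\medskip

The schemes need not be separated, proper or flat over $\Lambda$, and $\Lambda$ need not be excellent. The base ring is used in an essential way in the proof, and we do not prove the invariance of the defect without it.

The last section contains applications and examples. A point at which the Bass series changes in every direction can be reconstructed from the derived category, together with its completed local ring (Proposition \ref{p:isolated}). As a consequence, a variety whose non-Gorenstein or non-Cohen--Macaulay locus has an isolated point is birational to every variety derived equivalent to it (Corollary \ref{c:birational}).

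\subsubsection*{Conventions}
Schemes and local rings are noetherian. We write $\cdbc{X}$ for the derived category of complexes of $\OO_X$-modules with bounded coherent cohomology, and $\cdbc{R}$ for the corresponding category of complexes of modules over a ring $R$. An \emph{equivalence} is an exact equivalence of triangulated categories. We put $\Hom^i(a,b)=\Hom(a,b[i])$ and $\Hom^\bullet(a,b)=\bigoplus_i\Hom^i(a,b)$. For a closed point $x$, the symbol $k(x)$ denotes both the residue field and the skyscraper sheaf. A \emph{variety} is an integral scheme of finite type over a field.

\section{Preliminaries}

\subsection{Bass and Poincar\'e series}
Let $(R,\fm,k)$ be a local ring and $M\in\cdbc{R}$. The Poincar\'e series and the Bass series of $M$ are the formal Laurent series
\[ P_M(t)=\sum_i\dim_k\Hom^i(M,k)\,t^i,\qquad I^M(t)=\sum_i\dim_k\Hom^i(k,M)\,t^i .\]
We write $I_R(t)=I^R(t)=\sum_i\mu^it^i$. This series does not change under completion, and it is a polynomial if and only if $R$ is Gorenstein (see \cite[Chapter 3]{BH}). For two Laurent series, $f\preccurlyeq g$ means that all the coefficients of $g-f$ are nonnegative.

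For any prime ideal $\fp$ of $R$ one has \cite[Tag 0FCC]{Stacks}
\begin{equation}\label{e:depth}
\depth R\leq\depth R_\fp+\dim R/\fp .
\end{equation}
Since $\dim R\geq\dim R_\fp+\dim R/\fp$, the defect $\dim R-\depth R$ does not increase under localization. Hence the defect of a scheme, like its dimension, can be computed at the closed points.

The following formula is due to Foxby \cite{Fox}.

\begin{lem}\label{l:foxby}
Let $J\in\cdbc{R}$. If $I^J(t)$ is a Laurent polynomial, then
\[ P_J(t)=I_R(t)\,I^J(t^{-1}).\]
\end{lem}

\begin{proof}
The hypothesis says that $J$ has finite injective dimension \cite[Proposition 5.5]{AF}, so we may take $J$ to be a bounded complex of injective modules. If $F$ is a resolution of $k$ by finite free modules, the evaluation map
\[ F\otimes_RJ\to\Hom_R(\Hom_R(F,R),J)\]
is an isomorphism of complexes. The object $\Hom_R(F,R)=\mathbb{R}\Hom_R(k,R)$ can be represented by a complex of $k$-vector spaces, so it is isomorphic to $\bigoplus_ik^{\mu^i}[-i]$. Therefore
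\[ \dim_k\Tor^R_n(k,J)=\sum_i\mu^i\dim_k\Hom^{i-n}(k,J).\]
The left-hand side is the coefficient of $t^n$ in $P_J(t)$.
\end{proof}

\subsection{Koszul complexes and Matlis duality}
Let $E$ be the injective hull of $k$, and write $V^*=\Hom_R(V,E)$. Our equivalences are not assumed to be linear over any field, so we have to compare dimensions over a field that is unrelated to $R$.

\begin{lem}\label{l:matlis}
Let $V$ be an $R$-module of finite length on which a field $L$ acts by $R$-linear endomorphisms. If $\dim_LV$ is finite, then $\dim_LV^*=\dim_LV$.
\end{lem}

\begin{proof}
The module $V$ has finite length over the commutative ring $A=R\otimes_{\mathbb Z}L$. Matlis duality is exact, so we may assume that $V=A/\mathfrak n$ for a maximal ideal $\mathfrak n$. Then $V^*$ is a vector space over $A/\mathfrak n$ with the same $R$-length as $V$. Hence $V^*\simeq V$ as $A$-modules.
\end{proof}

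Let $K$ be the Koszul complex of a system of parameters of $R$, placed in degrees $-\dim R,\dots,0$, and let $K^\vee=\Hom_R(K,R)$. We put
\[ K^\sharp=K\otimes_RE=\Hom_R(K^\vee,E).\]
Both $K$ and $K^\sharp$ have cohomology of finite length. The next lemma contains the two computations on which the paper rests.

\begin{lem}\label{l:key}
Let $M\in\cdbc{R}$, let $L$ be a field and let $L\to\End(M)$ be a ring homomorphism. Assume that $\Hom^\bullet(K,M)$ is finite dimensional over $L$, and put
\[ P(t)=\sum_i\dim_L\Hom^i(K,M)\,t^i.\]
Then:
\begin{enumerate}
\item $\sum_i\dim_L\Hom^i(M,K^\sharp)\,t^i=P(t^{-1})$.
\item $\sum_i\dim_L\Hom^i(K^\sharp,M)\,t^i\preccurlyeq I_R(t)\,P(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $E$ is injective, there are isomorphisms
\[ \Hom^i(M,K^\sharp)\simeq H^{-i}(K^\vee\otimes_RM)^*\simeq\Hom^{-i}(K,M)^* .\]
They are natural in $M$, hence $L$-linear. The $R$-module $\Hom^{-i}(K,M)$ is finitely generated and annihilated by the system of parameters, so Lemma \ref{l:matlis} applies to it.

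(2) Let $D$ be the normalized dualizing complex of the completion $\widehat R$. Thus $I^D(t)=1$ and $\mathbb{R}\Gamma_\fm D\simeq E$. Let $F$ be the minimal free resolution of $D$ over $\widehat R$. By Lemma \ref{l:foxby} we have $P_D(t)=I_R(t)$, so $F^{-j}$ has rank $\mu^j$. The cohomology of $K\otimes_RD$ is $\fm$-power torsion, and therefore
\[ K\otimes_RF\simeq\mathbb{R}\Gamma_\fm(K\otimes_RD)\simeq K\otimes_R\mathbb{R}\Gamma_\fm D\simeq K^\sharp\]
in the derived category of $R$.

Let $F^{\geq -m}$ be the subcomplex of $F$ formed by the terms of degree at least $-m$, and put $C_m=K\otimes_RF^{\geq-m}$. Then $C_{-1}=0$. As $K\to K\otimes_R\widehat R$ is a quasi-isomorphism, we have exact triangles
\[ C_{m-1}\to C_m\to K[m]^{\oplus\mu^m}\to C_{m-1}[1].\]
The long exact sequences obtained by applying $\Hom(-,M)$ are $L$-linear, so
\[ \dim_L\Hom^i(C_m,M)\leq\sum_{j=0}^m\mu^j\dim_L\Hom^{i-j}(K,M).\]
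The cone of $C_m\to K^\sharp$ is concentrated in degrees less than $-m$, and $M$ is bounded below. Hence, for fixed $i$ and large $m$, the map $\Hom^i(K^\sharp,M)\to\Hom^i(C_m,M)$ is injective. This proves (2).
\end{proof}

\subsection{Objects supported at a closed point}
Let $x$ be a closed point of a scheme $X$ and $R=\OO_{X,x}$. The derived direct image along $\Spec R\to X$ sends a bounded complex with finite length cohomology to an object of $\cdbc{X}$ supported at $x$, whose stalk is the given complex. We write $K_x$ and $K^\sharp_x$ for the objects obtained from $K$ and $K^\sharp$, for some choice of parameters.

If one of $a,b\in\cdbc{X}$ is supported at $x$, then so is $\mathbb{R}\mathcal{H}om(a,b)$. Thus taking stalks gives isomorphisms
\begin{equation}\label{e:stalk}
\Hom^i_X(a,b)\simeq\Hom^i_R(a_x,b_x),
\end{equation}
which we shall use without further mention.

For Koszul complexes the following lemma is in \cite[\S 1.4]{LS}; see also \cite{San}.

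\begin{lem}\label{l:support}
Let $z$ be either $k(x)$ or $K_x$, and let $a\in\cdbc{X}$. The following conditions are equivalent:
\begin{enumerate}
\item $x\in\supp(a)$.
\item $\Hom^\bullet(z,a)\neq0$.
\item $\Hom^\bullet(a,z)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:stalk}, both (2) and (3) imply (1). Assume that $a_x\neq0$. By Nakayama's lemma $K^\vee\otimes_Ra_x\neq0$, which is (2) for $K_x$. Since $K_x$ is an iterated extension of shifts of $k(x)$, (2) also holds for $k(x)$. Finally, let $H^q(a_x)$ be the highest nonzero cohomology module of $a_x$ and $H^p(z_x)$ the lowest one of $z_x$. The former has $k(x)$ as a quotient and the latter has it as a submodule, so
\[ \Hom^{p-q}(a,z)=\Hom_R(H^q(a_x),H^p(z_x))\neq0. \qedhere\]
\end{proof}

We also need a test object for a closed subset.

\begin{lem}\label{l:generator}
Let $W$ be a closed subset of a scheme $Y$. There is a perfect complex $G$ on $Y$ with the following property. For every affine morphism $g\colon Y'\to Y$ and every $a\in\cdbc{Y'}$,
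\[ \Hom^\bullet(\mathbb{L}g^*G,a)\neq0\iff\supp(a)\cap g^{-1}(W)\neq\emptyset .\]
\end{lem}

\begin{proof}
Let $D_W(Y)$ be the derived category of complexes with quasi-coherent cohomology supported on $W$. It is generated by a single perfect complex $G$ (\cite[Theorem 6.8]{Rou}, \cite[Tag 0A9A]{Stacks}). The functor $\mathbb{R}g_*$ is conservative and maps $D_{g^{-1}(W)}(Y')$ to $D_W(Y)$. By adjunction, $\mathbb{L}g^*G$ is a compact generator of $D_{g^{-1}(W)}(Y')$.

If $\supp(a)$ does not meet $g^{-1}(W)$, then $\Hom^\bullet(\mathbb{L}g^*G,a)=0$. Otherwise, the intersection contains a closed point $y$. The sheaf $k(y)$ belongs to the localizing subcategory generated by $\mathbb{L}g^*G$, and $\Hom^\bullet(k(y),a)\neq0$ by Lemma \ref{l:support}. Hence $\Hom^\bullet(\mathbb{L}g^*G,a)\neq0$.
\end{proof}

\section{The invariance theorems}

In this section we attach to an equivalence $\Phi\colon\cdbc{X}\to\cdbc{Y}$ a correspondence between points, and we compare the local rings at corresponding points. We treat the absolute situation first and then the relative one.

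\begin{lem}\label{l:partners}
For closed points $x\in X$ and $y\in Y$, the following conditions are equivalent:
\begin{enumerate}
\item $y\in\supp\Phi(k(x))$.
\item $y\in\supp\Phi(K_x)$.
\item $x\in\supp\Phi^{-1}(k(y))$.
\item $x\in\supp\Phi^{-1}(K_y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be $k(x)$ or $K_x$, and let $w$ be $k(y)$ or $K_y$. By Lemma \ref{l:support}, the group
\[ \Hom^\bullet(\Phi(z),w)\simeq\Hom^\bullet(z,\Phi^{-1}(w))\]
is nonzero if and only if $y\in\supp\Phi(z)$, and also if and only if $x\in\supp\Phi^{-1}(w)$.
\end{proof}

\begin{defin}
Two closed points that satisfy these conditions are called \emph{partners}.
\end{defin}

The relation is the same for $\Phi$ and for $\Phi^{-1}$. Every closed point has a partner, because a nonempty closed subset of a noetherian scheme contains a closed point.

\begin{thm}\label{t:bass}
Let $X$ and $Y$ be noetherian schemes and $\Phi\colon\cdbc{X}\to\cdbc{Y}$ an equivalence. If the closed points $x\in X$ and $y\in Y$ are partners, then
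\[ I_{\OO_{X,x}}(t)=I_{\OO_{Y,y}}(t).\]
In particular, $\OO_{X,x}$ and $\OO_{Y,y}$ have the same depth and the same type.
\end{thm}

\begin{proof}
Put $R=\OO_{X,x}$, $S=\OO_{Y,y}$, $L=k(y)$ and $M=\Phi^{-1}(k(y))$. The field $L=\End(M)$ acts on $M$, and hence on the stalk $M_x\in\cdbc{R}$. Let
\[ P(t)=\sum_i\dim_L\Hom^i(K_x,M)\,t^i .\]
Since $\Hom^i(K_x,M)\simeq\Hom^i(\Phi(K_x),k(y))$, the coefficients of $P(t)$ are finite. Only finitely many of them are nonzero, because the Koszul complex is perfect and $M$ is bounded. Moreover $P(t)\neq0$, because $x$ and $y$ are partners.

Consider the stalk $J=\Phi(K_x^\sharp)_y\in\cdbc{S}$. We have $L$-linear isomorphisms
\[ \Hom^i_S(L,J)\simeq\Hom^i_R(M_x,K^\sharp),\qquad\Hom^i_S(J,L)\simeq\Hom^i_R(K^\sharp,M_x).\]
Thus Lemma \ref{l:key} gives
\[ I^J(t)=P(t^{-1})\qquad\text{and}\qquad P_J(t)\preccurlyeq I_R(t)\,P(t).\]
By the first of these formulas, Lemma \ref{l:foxby} applies to $J$ over the ring $S$, and it yields $P_J(t)=I_S(t)\,P(t)$. The second formula becomes
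\begin{equation}\label{e:inequality}
0\preccurlyeq\bigl(I_R(t)-I_S(t)\bigr)\,P(t).
\end{equation}

Suppose that $I_R(t)\neq I_S(t)$, and let $c$ be the first nonzero coefficient of $I_R(t)-I_S(t)$. The first nonzero coefficient of $P(t)$ is positive, so \eqref{e:inequality} implies that $c>0$. By Lemma \ref{l:partners} we may repeat the whole argument for $\Phi^{-1}$, with the roles of $x$ and $y$ exchanged. This gives $-c>0$, a contradiction.
\end{proof}

\begin{cor}\label{c:bass}
If $\cdbc{X}\simeq\cdbc{Y}$, then the same Bass series occur at the closed points of $X$ and at the closed points of $Y$. In particular:
\begin{enumerate}
\item The same depths and the same types occur.
\item $X$ is Gorenstein if and only if $Y$ is Gorenstein.
\item $X$ has a closed associated point if and only if $Y$ has one.
\end{enumerate}
\end{cor}

We turn to the relative situation. Let $X$ and $Y$ be of finite type over a noetherian ring $\Lambda$ and assume that $\Phi$ is $\Lambda$-linear. For a prime ideal $\fq$ of $\Lambda$, put $X_\fq=X\times_{\Spec\Lambda}\Spec\Lambda_\fq$, and write $a_\fq$ for the restriction of an object $a$ to $X_\fq$.

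\begin{lem}\label{l:localization}
There is a $\Lambda_\fq$-linear equivalence $\Phi_\fq\colon\cdbc{X_\fq}\to\cdbc{Y_\fq}$ such that $\Phi_\fq(a_\fq)\simeq\Phi(a)_\fq$ for every $a\in\cdbc{X}$.
\end{lem}

\begin{proof}
By flat base change, $\Hom(a_\fq,b_\fq)=\Hom(a,b)\otimes_\Lambda\Lambda_\fq$. Hence every morphism $a_\fq\to b_\fq$ is, up to a unit of $\Lambda_\fq$, the restriction of a morphism $a\to b$. It follows that the objects isomorphic to restrictions form a triangulated subcategory of $\cdbc{X_\fq}$. This subcategory contains the coherent sheaves, so it is the whole category.

Thus $\cdbc{X_\fq}$ is obtained from $\cdbc{X}$ by localizing the modules of morphisms, and its exact triangles are those isomorphic to restrictions of exact triangles. The same holds for $Y$, and the lemma follows.
\end{proof}

We say that a point $x\in X$ lying over $\fq$ is \emph{fibre-closed} if it is closed in its fibre. It is then a closed point of $X_\fq$, and by its partners we mean its partners for $\Phi_\fq$. As $\fq$ annihilates $k(x)$, it annihilates $\Phi_\fq(k(x))$. So the partners of $x$ are fibre-closed points of $Y$ lying over $\fq$. Theorem \ref{t:bass} applies to them.

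\begin{lem}\label{l:closed}
For every closed subset $W\subseteq Y$ there is a closed subset $W'\subseteq X$ such that a fibre-closed point of $X$ has a partner in $W$ if and only if it belongs to $W'$.
\end{lem}

\begin{proof}
Take $G$ as in Lemma \ref{l:generator} and put $W'=\supp\Phi^{-1}(G)$. Let $x$ be a fibre-closed point over $\fq$. By Lemma \ref{l:support}, $x\in W'$ if and only if the group
\[ \Hom^\bullet(\Phi^{-1}(G)_\fq,k(x))\simeq\Hom^\bullet(G_\fq,\Phi_\fq(k(x)))\]
is nonzero. By Lemma \ref{l:generator} this means that the closed subset $W\cap\supp\Phi_\fq(k(x))$ of $Y_\fq$ is nonempty, that is, that it contains a closed point.
\end{proof}

\begin{thm}\label{t:defect}
Let $X$ and $Y$ be schemes of finite type over a noetherian ring $\Lambda$, and let $\Phi\colon\cdbc{X}\to\cdbc{Y}$ be a $\Lambda$-linear equivalence. Then:
\begin{enumerate}
\item Every fibre-closed point $x\in X$ has a partner $y$ such that
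\[ \dim\OO_{Y,y}\geq\dim\OO_{X,x}.\]
\item $\cmd X=\cmd Y$ and $\dim X=\dim Y$. In particular, $X$ is Cohen--Macaulay if and only if $Y$ is.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\fq$ be the image of $x$ in $\Spec\Lambda$ and put $R=\OO_{X,x}$. We argue by induction on $e=\dim R$. Choose a chain of prime ideals
\[ \fp_0\subsetneq\fp_1\subsetneq\dots\subsetneq\fp_e\]
in $R$. There are two cases, and the first one includes $e=0$.

\smallskip
\noindent{\it Case 1: $\fq R\subseteq\fp_0$.} The closure $V$ of $\fp_0$ in $X_\fq$ is an irreducible component of $X_\fq$ contained in the closed fibre. With its reduced structure it is a variety over $k(\fq)$, and it has dimension $e$ because $x$ is one of its closed points.

Let $U$ be a nonempty affine open subscheme of $X_\fq$ whose underlying set lies in $V$. The ideal $\fq$ is nilpotent on $U$, so $U$ is of finite type over an artinian ring. Hence $U$ is excellent and its Cohen--Macaulay locus is open. This locus contains the generic point. Its closed points therefore form a dense subset $T$ of $V$, and they are fibre-closed points of $X$ of depth $e$.

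Let $T'\subseteq Y$ be the set of all partners of points of $T$, and let $W$ be its closure. By Theorem \ref{t:bass}, the local ring of $Y$ at any point of $T'$ has depth $e$. The closed set $W'$ of Lemma \ref{l:closed} contains $T$, and so it contains $x$. Thus $x$ has a partner $y\in W$.

The point $y$ belongs to the closure of $T'$ in the fibre of $Y$ over $\fq$. Let $V'$ be an irreducible component of this closure that contains $y$, with its reduced structure, and let $\eta$ be its generic point. Then $V'$ contains some $y'\in T'$. Both $y$ and $y'$ are closed points of the variety $V'$, so $\dim\OO_{V',y}=\dim\OO_{V',y'}$. Using \eqref{e:depth} we obtain
\begin{align*}
e=\depth\OO_{Y,y'}&\leq\depth\OO_{Y,\eta}+\dim\OO_{V',y'}\\
&\leq\dim\OO_{Y,\eta}+\dim\OO_{V',y}\leq\dim\OO_{Y,y}.
\end{align*}

\smallskip
\noindent{\it Case 2: some $f\in\fq$ does not belong to $\fp_0$.} Since $f\in\fp_e$, we have $e\geq1$. We may assume that $f\notin\fp_{e-1}$. Indeed, suppose that $1\leq i\leq e-1$ and $f\notin\fp_{i-1}$. The local domain $(R/\fp_{i-1})_{\fp_{i+1}}$ has dimension at least two, so it has infinitely many primes of height one, and only finitely many of them contain $f$. We can therefore replace $\fp_1,\dots,\fp_{e-1}$, in this order, by primes that do not contain $f$.

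Let $x'\in X$ be the point given by $\fp_{e-1}$ and let $\fq'$ be its image in $\Spec\Lambda$. Then $\dim\OO_{X,x'}=e-1$, $\dim R/\fp_{e-1}=1$ and $\fq'\neq\fq$. The ring $R/(\fp_{e-1}+\fq R)$ is artinian and $x$ is fibre-closed, so the closure of $x'$ is quasi-finite over $\Lambda$ at $x$. The quasi-finite locus is open, so it contains $x'$. Hence $k(x')$ is finite over $k(\fq')$, which means that $x'$ is fibre-closed.

By induction, $x'$ has a partner $y'$ with $\dim\OO_{Y,y'}\geq e-1$. Apply Lemma \ref{l:closed} to the closure $W$ of $y'$. The set $W'$ contains $x'$, hence also $x$, so $x$ has a partner $y\in W$. The points $y$ and $y'$ lie over different primes of $\Lambda$. Thus $y$ is a proper specialization of $y'$, and $\dim\OO_{Y,y}\geq e$.

\smallskip
(2) Let $x$ be a closed point of $X$ and take $y$ as in (1). By Theorem \ref{t:bass},
\[ \dim\OO_{Y,y}-\depth\OO_{Y,y}\geq\dim\OO_{X,x}-\depth\OO_{X,x}.\]
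Hence $\cmd Y\geq\cmd X$ and $\dim Y\geq\dim X$. The opposite inequalities follow by considering $\Phi^{-1}$.
\end{proof}

An abstract equivalence comes with no restriction to the fibres. Still, for flat families the two theorems let us compare the fibres.

\begin{cor}\label{c:fibres}
In the situation of Theorem \ref{t:defect}, assume that $X$ and $Y$ are flat over $\Lambda$. Then, for every prime $\fq$, the fibres of $X$ and $Y$ over $\fq$ have the same dimension, the same Cohen--Macaulay defect and the same set of Bass series at closed points. In particular, $X\to\Spec\Lambda$ is a Cohen--Macaulay (resp.\ Gorenstein) morphism if and only if $Y\to\Spec\Lambda$ is.
\end{cor}

\begin{proof}
If $\Lambda_\fq\to R$ is a flat local homomorphism and $\overline R=R/\fq R$, then $\dim R=\dim\Lambda_\fq+\dim\overline R$, and $I_R(t)=I_{\Lambda_\fq}(t)\,I_{\overline R}(t)$ by \cite{FT}. So Theorem \ref{t:bass} and Theorem \ref{t:defect}(1) remain true for the local rings of the fibres at their closed points. One concludes as in Theorem \ref{t:defect}(2).
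\end{proof}

\section{Examples}

By Theorem \ref{t:bass}, the Bass series is constant on the closed points of the support of the transform of a skyscraper sheaf. When it varies enough, this support has to be a single point.

\begin{defin}
A closed point $x\in X$ is \emph{Bass-isolated} if every irreducible closed subset of positive dimension through $x$ contains a closed point $x'$ with $I_{\OO_{X,x'}}(t)\neq I_{\OO_{X,x}}(t)$.
\end{defin}

\begin{prop}\label{p:isolated}
Let $\Phi\colon\cdbc{X}\to\cdbc{Y}$ be an equivalence and let $x\in X$ be a Bass-isolated point. Then:
\begin{enumerate}
\item $\Phi(k(x))\simeq k(y)[m]$ for a closed point $y\in Y$ and an integer $m$.
\item $\widehat\OO_{X,x}\simeq\widehat\OO_{Y,y}$.
\item If $X$ and $Y$ are integral, their function fields are isomorphic.
\end{enumerate}
If $\Phi$ is linear over a base ring, so are the isomorphisms in {\rm (2)} and {\rm (3)}.
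\end{prop}

\begin{proof}
(1) Let $y$ be a partner of $x$ and $M=\Phi^{-1}(k(y))$. All the closed points of $\supp(M)$ are partners of $y$, so they have the same Bass series as $x$. Hence $x$ is an isolated point of $\supp(M)$. This support is connected, because $\End(M)$ is a field, so it is equal to $\{x\}$.

The rest is the usual argument for point objects \cite[Lemma 4.5]{Huy}. Let $p$ and $q$ be the lowest and highest degrees in which $M$ has cohomology. As in Lemma \ref{l:support} we get $\Hom^{p-q}(M,M)\neq0$, and therefore $p=q$. The finite length module $N=H^p(M)$ has a nonzero endomorphism $N\to k(x)\to N$. This must be invertible, so $N\simeq k(x)$.

(2) After a shift we may assume that $m=0$. Put $R=\OO_{X,x}$ and $S=\OO_{Y,y}$. The $R$-modules of finite length, viewed in $\cdbc{X}$, are the iterated extensions of copies of $k(x)$, and similarly for $S$. Thus $\Phi$ restricts to an equivalence between the abelian categories of finite length modules over $R$ and over $S$. The centres of these categories are $\widehat R$ and $\widehat S$.

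(3) Write the injective hull of $k(x)$ as a union $E=\bigcup_nE_n$ of an increasing sequence of submodules of finite length. The equivalence in (2) extends to filtered colimits of finite length modules, so $\varinjlim\Phi(E_n)$ is an injective hull of $k(y)$. For $a\in\cdbc{X}$ we obtain isomorphisms
\[ H^i(a_x)^*\simeq\varinjlim_n\Hom^{-i}(a,E_n)\simeq\varinjlim_n\Hom^{-i}(\Phi(a),\Phi(E_n))\simeq H^i(\Phi(a)_y)^*,\]
compatible with $\widehat R\simeq\widehat S$. By Matlis duality, the completions of $H^i(a_x)$ and $H^i(\Phi(a)_y)$ are isomorphic. Hence the supports of $a_x$ and $\Phi(a)_y$ have the same dimension.

Since $X$ is integral, $a$ has nonzero generic stalk if and only if $\dim\supp(a_x)=\dim R$. The same holds on $Y$, and $\dim R=\dim S$. Therefore $\Phi$ identifies the subcategories of objects with zero generic stalk. The Verdier quotients by these subcategories are the bounded derived categories of finite dimensional vector spaces over the two function fields (see \cite[Theorem 3.2]{Miy}). Each field is recovered as the endomorphism ring of any indecomposable object of the quotient.
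\end{proof}

\begin{cor}\label{c:birational}
Let $X$ and $Y$ be varieties over a field $k$ whose derived categories are $k$-linearly equivalent. If the non-Gorenstein locus or the non-Cohen--Macaulay locus of $X$ has an isolated point, then $X$ and $Y$ are birational.
\end{cor}

\begin{proof}
Let $x$ be such a point. An irreducible closed subset of positive dimension through $x$ contains a closed point $x'$ outside the locus in question. In the first case, the Bass series at $x'$ is a polynomial and that at $x$ is not. In the second case, $\depth\OO_{X,x'}=\dim X>\depth\OO_{X,x}$. So $x$ is Bass-isolated, and Proposition \ref{p:isolated} applies.
\end{proof}

This covers every normal surface that is not Gorenstein and every normal threefold that is not Cohen--Macaulay, with no positivity hypothesis on the canonical class. The last two examples show the limits of our statements.

\begin{eg}
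The isolated point in Corollary \ref{c:birational} is needed. Let $A$ be a complex abelian variety that is not isomorphic to its dual $\widehat A$, and let $Z=\mathbb P(1,1,3)$, a rational surface with one non-Gorenstein point. The Poincar\'e bundle \cite{Muk} gives, by base change, an equivalence $\cdbc{A\times Z}\simeq\cdbc{\widehat A\times Z}$. The two varieties are not birational, since their smooth projective models have Albanese varieties $A$ and $\widehat A$. Here two closed points are partners exactly when they have the same image in $Z$.
\end{eg}

\begin{eg}
In Theorem \ref{t:bass} the Bass series cannot be replaced by the Poincar\'e series of the residue field, by the embedding dimension or by the multiplicity. Let $C$ be a nodal complex plane cubic. The twist by $\OO_C$ is an autoequivalence of $\cdbc{C}$ that sends $k(x)$ to a shift of the ideal sheaf of $x$ \cite{BK}. Any two closed points of $C$ are therefore partners. All of them have Bass series $t$, while each of the other three invariants distinguishes the node from the smooth points.
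\end{eg}

\end{document}
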